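\documentclass[12pt]{amsart}
\usepackage{amssymb,a4wide}

\renewcommand{\thesubsection}{\thesection(\roman{subsection})}
\numberwithin{equation}{section}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}[equation]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\bN}{\mathbf N}
\newcommand{\bG}{\mathbf G}
\newcommand{\bT}{\mathbf T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cAh}{\mathcal A_\hbar}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\ft}{\mathfrak t}
\newcommand{\la}{\lambda}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Spec}{\operatorname{Spec}}

\begin{document}

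\title[Coulomb branches via leading terms]
{Coulomb branches of $3$-dimensional $\mathcal N=4$ gauge theories
via leading terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\bN$ be a representation of a connected complex reductive group $G$.
Braverman, Finkelberg and Nakajima attach a convolution algebra to
$(G,\bN)$ and prove that it is the coordinate ring of a normal affine
variety, the Coulomb branch, whose smooth locus is symplectic. We give a
short proof of their theorem. One computation at a torus fixed point shows
that the algebra is associative, commutative and integral. The other
properties are read off from leading terms, with no reduction to tori or to
groups of rank one.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a short proof of the theorem of Braverman, Finkelberg and
Nakajima \cite{BFN} on which the mathematical definition of Coulomb branches
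rests. We recall the definitions of \cite{BFN}, but use none of its results.
The prerequisites are the formal properties of equivariant Borel-Moore
homology and the orbit structure of the affine Grassmannian.

\subsection{Background}

Let $G$ be a connected complex reductive group and $\bN$ a finite
dimensional representation. The gauge theory with matter $\bN\oplus\bN^*$
has a Coulomb branch, which physicists expect to be a possibly singular
hyper-K\"ahler space. Following the proposal \cite{Na} and the special cases
treated in \cite{BFM}, its coordinate ring is defined in \cite{BFN} as the
equivariant Borel-Moore homology $\cA=H^{G_\cO}_*(\cR)$ of a \emph{variety
of triples} $\cR$, with a convolution product $\ast$. Including the loop
rotation gives $\cAh=H^{G_\cO\rtimes\CC^\times}_*(\cR)$.

The main result of \cite{BFN} is that this defines a variety of the expected
kind. The statement below collects Theorem~3.10, Corollaries~5.21, 5.22 and
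Propositions~5.15, 6.8, 6.12, 6.15 of that paper. Let $T$ be a maximal torus
with Lie algebra $\ft$, dual torus $T^\vee$ and Weyl group $W$. Let
$\ft^\circ\subset\ft$ be the open set on which no root and no nonzero weight
of $\bN$ vanishes.

\begin{Theorem}\label{thm:main}
\textup{(1)} Convolution makes $\cA$ and $\cAh$ associative graded algebras.
The unit is the class of the fiber of $\cR$ over the base point of the
affine Grassmannian. The product is linear in the first variable over
$\CC[\ft]^W$, respectively $\CC[\ft]^W[\hbar]$, and the algebras are free
modules over these rings.

\textup{(2)} $\cA$ is a commutative integral domain. The element $\hbar$ is
central in $\cAh$, and $\cAh/\hbar\cAh\cong\cA$ as algebras. Hence $\cA$ is
a Poisson algebra.

\textup{(3)} The part of $\cM_C=\Spec\cA$ lying over $\ft^\circ/W$ is
isomorphic to $(\ft^\circ\times T^\vee)/W$ with its standard symplectic
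structure, compatibly with the maps to $\ft^\circ/W$.

\textup{(4)} $\cA$ and $\cAh$ are finitely generated and noetherian.

\textup{(5)} $\cM_C$ is normal.

\textup{(6)} The smooth locus of $\cM_C$ is symplectic.
\end{Theorem}

\subsection{Outline of the proof}

Expanding a homology class at the torus fixed points gives a linear map
$\Phi$ from $\cAh$ to a ring of difference operators on $\ft$. We prove two
formulas for it. The first gives the leading terms of $\Phi(a)$ and shows
that $\Phi$ is injective (Proposition~\ref{prop:lead}). The second is
$\Phi(a\ast b)=\Phi(a)\Phi(b)$ (Theorem~\ref{thm:product}). It comes
straight from the definition of $\ast$, because convolution with the fiber
over a fixed point $z^\la$ is translation by $z^\la$. Associativity and
commutativity follow at once.

The rest is algebra. For instance, let $x$ be integral over $\cA$. The
powers of $x$ have a common denominator, hence so do the powers of its
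suitably normalized leading coefficient. That coefficient is therefore a
polynomial. It can then be removed by subtracting an element of $\cA$, and
induction gives $x\in\cA$. This proves normality.

\subsection{Relation to earlier work}

In \cite{BFN}, associativity is checked on a diagram of sixteen spaces.
Commutativity is reduced to an explicit computation for tori by means of
bimodules, which need further variants of that diagram. A second proof
\cite{BFN2} uses the Beilinson-Drinfeld Grassmannian. For (5) and (6) one
localizes at the generic points of the hyperplanes in
$\ft\setminus\ft^\circ$, reduces to $\CC^\times$, $\mathrm{SL}(2)$ and
$\mathrm{PGL}(2)$, finds the equations of the resulting surfaces, and
examines them case by case. None of these steps is needed here.

Several other descriptions of the algebra are now available. Teleman
\cite{Te} turns on a mass parameter and obtains the deformed algebra as an
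intersection of two copies of the algebra for $\bN=0$, which is taken as
known. Chan, Chan and Lam \cite{CCL} characterize $\cAh$ by the regularity
of shift operators in quantum cohomology. Klyuev \cite{Kl} describes the
image of $\Phi$ by residue conditions, in general for generic flavor
parameters, and Crisan \cite{Cr} treats the Iwahori version. Webster
\cite{We1} constructs $\cM_C$ from blowups of toric compactifications,
refining the reduction to rank one. These works determine the image of
$\Phi$, which is more than we do. Our point is that Theorem~\ref{thm:main}
depends only on its leading terms.

Many of our ingredients are known. The map $\Phi$ is the abelianization map
of \cite{BDG} and \cite[Remark~5.23]{BFN}. Computing convolution on fixed
point classes goes back to Kostant-Kumar and Arabia \cite{KK,Ar}. The
leading term formula and the use of chambers for finite generation come from
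\cite[\S6]{BFN}, and leading terms are used in \cite{Kl} to show that two
algebras coincide. The calculation in Lemma~\ref{lem:poisson} is a special
case of one made by Webster \cite[\S2.4 and proof of Lemma~3.2]{We2} in
order to study symplectic leaves, with (5) and (6) taken as known. What
appears to be new is the proof of normality, the use of that calculation to
prove (6), and the arrangement by which the whole theorem follows from the
two formulas.

\subsection{The organization of the paper}

In \S\ref{sec:triples} we define $\cR$ and $\Phi$ and compute leading terms.
In \S\ref{sec:conv} we prove the product formula and deduce (1)--(3). Parts
(4)--(6) are proved in \S\ref{sec:gr}.

\subsection*{Notation}

\begin{enumerate}
\item $Y$ is the coweight lattice, $Y^+$ the set of dominant coweights,
$W_\la$ the stabilizer of $\la\in Y$ in $W$, and $\ell=\dim T$. The letter
$\alpha$ always denotes a root.

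\item $S=\CC[\ft]$ and $S_\hbar=S[\hbar]$. For $\la\in Y$, $\sigma_\la$ is
the automorphism $f\mapsto f(\,\cdot+\hbar\la)$ of $S_\hbar$. We write
$\Delta\in S^W$ for the product of all roots and all nonzero weights of
$\bN$, so that $\ft^\circ=\{\Delta\ne0\}$.

\item $H_*$ is Borel-Moore homology with complex coefficients. We use proper
pushforward, smooth pullback, cap products, base change, the projection
formula and the long exact sequence of a closed subset. See \cite[\S2.6]{CG}
and \cite[\S19.1]{Fu}, and \cite{EG} for the equivariant setting.

\item Definitions and formulas are written with the loop rotation. They
remain valid, with the same proofs, if the loop rotation is omitted and
$\hbar$ is replaced by $0$. We then drop the subscript $\hbar$.
\end{enumerate}

\section{The variety of triples and expansion at fixed points}
\label{sec:triples}

\subsection{The affine Grassmannian}\label{subsec:Gr}

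Let $\cO=\CC[[z]]$, $\cK=\CC((z))$ and $\Gr=G_\cK/G_\cO$. The loop rotation
group $\CC^\times$ scales $z$ with weight $\hbar$. Put
$\bG=G_\cO\rtimes\CC^\times$ and $\bT=T\times\CC^\times$, so that
$H^*_\bT(\mathrm{pt})=S_\hbar$ and $H^*_\bG(\mathrm{pt})=S_\hbar^W$. A
coweight $\la$ gives an element $z^\la\in G_\cK$ and a $\bT$-fixed point of
$\Gr$, also written $z^\la$. We need the following standard facts; see
\cite[\S2.1]{Zh} and \cite{Ku}.

\begin{itemize}
\item[(a)] The $G_\cO$-orbits are $\Gr^\la=G_\cO z^\la$, $\la\in Y^+$, and
$z^\mu\in\Gr^\la$ exactly when $\mu\in W\la$. The closure of $\Gr^\la$ is
projective, and if it contains $z^\mu$ then $\mu$ lies in the convex hull of
$W\la$.

\item[(b)] The stabilizer of $z^\la$ in $G_\cO$ is an extension of the Levi
subgroup $Z_G(\la)$ by a pro-unipotent group. The weights of the tangent
space of $\Gr^\la$ at $z^\la$ are the $\alpha+k\hbar$ with
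$0\le k<\alpha(\la)$, each occurring once.

\item[(c)] Every Iwahori orbit contains exactly one $z^\la$. As a
$\bT$-variety it is a representation with origin $z^\la$, all of whose
weights have the form $\alpha+k\hbar$, $k\in\ZZ$.
\end{itemize}

Fix a finite $W$-stable set $\Xi$ of characters of $T$ which spans $\ft^*$
and contains the roots and the weights of $\bN$. Define the \emph{height} of
$\la\in Y$ by
\[
  |\la|=\sum_{\chi\in\Xi}|\chi(\la)|.
\]
It is a $W$-invariant norm with integer values. If $\Gr^\mu$ lies in the
boundary of $\Gr^\la$, then $|\mu|<|\la|$. Indeed, the roots contribute
twice the dimension of the orbit by (b), and the remaining sum is convex and
$W$-invariant, hence no larger at $\mu$ than at $\la$ by (a). Therefore
$\Gr_{\le n}=\bigcup_{|\la|\le n}\Gr^\la$ is projective, and each orbit with
$|\la|=n$ is open in it.

\subsection{The variety of triples and its homology}

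Put
\[
  \cT=G_\cK\times_{G_\cO}\bN_\cO,\qquad
  \cR=\{[g,s]\in\cT\mid gs\in\bN_\cO\}.
\]
Let $i\colon\cR\to\cT$ be the inclusion, $\pi\colon\cT\to\Gr$ the
projection, and $\Pi\colon\cR\to\bN_\cO$ the map $[g,s]\mapsto gs$. The
group $G_\cK\rtimes\CC^\times$ acts on $\cT$, and $\bG$ preserves $\cR$. As
in \cite{BFN}, the loop rotation also acts on $\bN$ with weight $\hbar/2$, a
double cover being understood. The fiber $F_\la=\pi^{-1}(z^\la)$ is
identified with $z^\la\bN_\cO$ by $[g,s]\mapsto gs$, and then
$F_\la\cap\cR=z^\la\bN_\cO\cap\bN_\cO$.

Write $\cT_{\le n}$, $\cR_{\le n}$ for the parts over $\Gr_{\le n}$, and
$\cR_\la$ for the part of $\cR$ over $\Gr^\la$. Homology is defined by
truncation. Let $\cT^d=G_\cK\times_{G_\cO}(\bN_\cO/z^d\bN_\cO)$. For large
$d$, $\cR_{\le n}$ is the preimage of a closed subvariety
$\cR^d_{\le n}\subset\cT^d_{\le n}$, on which $\bG$ acts through a finite
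dimensional quotient with pro-unipotent kernel. One sets
\begin{equation}\label{eq:degree}
  H^\bG_k(\cR_{\le n})=H^\bG_{k+2d\dim\bN}(\cR^d_{\le n}),\qquad
  \cAh=\varinjlim_n H^\bG_*(\cR_{\le n}).
\end{equation}
Different levels $d$ are identified by pullback along affine bundles. The
homology of $\cT$, $\cR_\la$ and $F_\la$ is defined in the same way. All
geometric statements below refer to a sufficiently large level.

\subsection{Expansion at fixed points}

Let $e^\la=[F_\la]\in H^\bT_*(\cT)$, and let $S_\hbar^\loc$ be obtained from
$S_\hbar$ by inverting all $\alpha+k\hbar$, $k\in\ZZ$. Pullback by $\pi$
identifies $H^\bT_*(\Gr_{\le n})$ with $H^\bT_*(\cT_{\le n})$. By (c), the
former is a free $S_\hbar$-module on the closures of Iwahori orbits. The
classes of the points $z^\la$ are expressed in this basis by a triangular
matrix, whose diagonal entries are products of forms $\alpha+k\hbar$. So the
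$e^\la$ with $|\la|\le n$ become a basis over $S^\loc_\hbar$, and
\[
  D_\hbar:=S^\loc_\hbar\otimes_{S_\hbar}H^\bT_*(\cT)
  =\bigoplus_{\la\in Y}S_\hbar^\loc e^\la .
\]
We make $D_\hbar$ an associative algebra, the algebra of difference
operators, by the rule
\[
  (fe^\la)(ge^\mu)=f\,\sigma_\la(g)\,e^{\la+\mu}.
\]
Its version $D$ without $\hbar$ is a localization of
$S[Y]=\CC[\ft\times T^\vee]$, hence a commutative domain.

Restriction from $\bG$ to $\bT$, followed by $i_*$, gives an
$S_\hbar^W$-linear map
\[
  \Phi\colon\cAh\to D_\hbar .
\]
The group $W$ acts on $D_\hbar$ through the normalizer of $T$, by
$w(fe^\la)=w(f)e^{w\la}$. Classes restricted from $\bG$ are invariant, so
$\Phi$ takes values in $D_\hbar^W$. For $x=\sum x_\la e^\la$ we call $|\la|$
the height of the term $x_\la e^\la$. The height of $x\ne0$ is the largest
height of a nonzero term.

\subsection{Leading terms}

For $\la\in Y^+$ put
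\begin{equation}\label{eq:u}
  u_\la=
  \frac{\prod_\chi\prod_{\chi(\la)\le k<0}
        \bigl(\chi+(k+\tfrac12)\hbar\bigr)}
       {\prod_\alpha\prod_{0\le k<\alpha(\la)}(\alpha+k\hbar)}
  \in S_\hbar^\loc,
\end{equation}
where $\chi$ runs over the weights of $\bN$ with multiplicity. The numerator
is the Euler class of $F_\la/(F_\la\cap\cR)$, and the denominator is that of
$T_{z^\la}\Gr^\la$. The element $u_\la$ is $W_\la$-invariant and nonzero. At
$\hbar=0$ it is a unit of $S[\Delta^{-1}]$.

\begin{Proposition}\label{prop:lead}
\textup{(1)} The groups $H^\bG_*(\cR_{\le n})$ embed in $\cAh$. For the
resulting filtration,
\[
  \gr_n\cAh=\bigoplus_{\la\in Y^+,\ |\la|=n}S_\hbar^{W_\la}v_\la,
  \qquad v_\la=[\cR_\la].
\]

\textup{(2)} If $a\in H^\bG_*(\cR_{\le n})$ has image $\sum f_\la v_\la$ in
$\gr_n\cAh$, then
\[
  \Phi(a)=\sum_{\la\in Y^+,\ |\la|=n}\ \sum_{w\in W/W_\la}
  w(f_\la u_\la)\,e^{w\la}+(\text{terms of height}<n).
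\]
In particular $\Phi$ is injective, and it identifies the filtration of
$\cAh$ with the filtration of its image by height.
\end{Proposition}

\begin{proof}
(1) Since $\Gr^\la$ is an orbit, $\cR_\la$ is a vector bundle over it. Hence
$H^\bG_*(\cR_\la)$ is freely generated by $[\cR_\la]$ over
$H^*_\bG(\Gr^\la)$. By (b), restriction to $z^\la$ identifies this ring with
$S_\hbar^{W_\la}$. These groups lie in even degrees. By induction on $n$, so
does $H^\bG_*(\cR_{\le n})$, and the long exact sequence of
$\cR_{\le n-1}\subset\cR_{\le n}$ breaks into short exact sequences.

(2) We have $i_*a=\sum_{|\mu|\le n}x_\mu e^\mu$ in the localized homology of
$\cT_{\le n}$. Let $\la$ be dominant of height $n$. Restrict this identity
to the smooth open subset $\pi^{-1}(\Gr^\la)$, pass to cohomology by
Poincar\'e duality, and pull back to the origin of $F_\la$. The left side
gives $f_\la$ times the numerator of \eqref{eq:u}. The right side gives
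$x_\la$ times the denominator. Thus $x_\la=f_\la u_\la$, and the other terms
of height $n$ are determined by $W$-invariance. The last assertion follows
since $u_\la\ne0$.
\end{proof}

\section{Convolution as composition of difference operators}\label{sec:conv}

\subsection{The convolution diagram}

The product is defined by the diagram
\[
  \cT\times\cR\xleftarrow{\ p\ }G_\cK\times\cR
  \xrightarrow{\ q\ }G_\cK\times_{G_\cO}\cR\xrightarrow{\ m\ }\cT,
\]
where $p(g,r)=([g,\Pi(r)],r)$ and $m[g,r]=gr$. Consider the group of pairs
$(h_1,h_2)\in\bG\times\bG$ with the same image in $\CC^\times$. It acts on
$\cT\times\cR$ factorwise and on $G_\cK\times\cR$ by
$(g,r)\mapsto(h_1gh_2^{-1},h_2r)$, and $p$ is equivariant. The map $q$ is
the quotient by $1\times G_\cO$, and $m$ is equivariant for the remaining
action of $h_1\in\bG$.

To define $p^*$, factor $p$ as
\[
  G_\cK\times\cR\xrightarrow{\ \gamma\ }G_\cK\times\bN_\cO\times\cR
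  \xrightarrow{\ \rho\ }\cT\times\cR ,
  \qquad \gamma(g,r)=(g,\Pi(r),r),
\]
where $h_2$ acts on $\bN_\cO$, and $\rho(g,s,r)=([g,s],r)$ is a principal
$G_\cO$-bundle. The image of $\gamma$ is the zero set of the equivariant map
$(g,s,r)\mapsto s-\Pi(r)\in\bN_\cO$. Let $\gamma^!$ be the Gysin map, that
is, the cap product with the pullback of the Thom class of $\bN_\cO$ under
this map. It takes classes on an invariant closed subset $Z$ to classes on
$\gamma^{-1}(Z)$. Put $p^*=\gamma^!\rho^*$. It takes classes on
$\cR\times\cR$ to classes on
\[
  p^{-1}(\cR\times\cR)=\{(g,r)\mid g\Pi(r)\in\bN_\cO\},
\]
and $m\circ q$ maps this set into $\cR$. The \emph{convolution} of
$a,b\in\cAh$ is
\begin{equation}\label{eq:conv}
  a\ast b=m_*(q^*)^{-1}p^*(a\boxtimes b)\in\cAh .
\end{equation}

This formula is read in finite dimensions as follows. Let $a$ and $b$ be
classes on $\cR_{\le n}$. Represent $a$ at level $d$, and replace the middle
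factor $\bN_\cO$ by $V=\bN_\cO/z^d\bN_\cO$. Represent $b$ at a level
$d'\gg d$, so that $\Pi$ induces a map $\cR^{d'}_{\le n}\to V$. Replace
$G_\cK$ by the preimage of $\Gr_{\le n}$, divided on the right by a
congruence subgroup that acts trivially on $V$ and $\cR^{d'}_{\le n}$. Then
all spaces are of finite type, and $m$ takes values in $\cT^{d'}$. It is
proper, because $[g,r]\mapsto(gG_\cO,gr)$ is a closed embedding in
$\Gr_{\le n}\times\cT^{d'}$.

The degree shifts of $\rho^*$ and $(q^*)^{-1}$ cancel, and $\gamma^!$ removes
the shift $2d\dim\bN$ in \eqref{eq:degree}. So $\ast$ respects the grading.
The product formula below holds for any choice of truncations. As $\Phi$ is
injective, it also shows that $a\ast b$ is independent of this choice.

\begin{Remark}
This is the product of \cite[\S3(iii)]{BFN}. There $p^*$ is written as the
pullback with support for an isomorphism of dualizing complexes. That
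isomorphism is obtained from smooth pullback along $\rho$, the orientation
of $\bN_\cO$, and the fact that $\gamma$ is a section of the projection
forgetting $\bN_\cO$. The last two steps constitute the Gysin map of this
section, which is $\gamma^!$.
\end{Remark}

\subsection{The product formula}

\begin{Theorem}\label{thm:product}
We have $\Phi(a\ast b)=\Phi(a)\Phi(b)$ for all $a,b\in\cAh$.
\end{Theorem}

\begin{proof}
Fix $b$ and the truncations. Formula \eqref{eq:conv} still makes sense if we
restrict $h_1$ to $\bT$ and take the first argument on $\cT$ instead of
$\cR$. It then defines an $S_\hbar$-linear map
\[
  H^\bT_*(\cT_{\le n})\to H^\bT_*(\cT),\qquad c\mapsto c\ast b .
\]
Each operation in \eqref{eq:conv} commutes with restriction of the group.
Each also commutes with pushforward by closed embeddings, by base change for
$\rho^*$ and $q^*$ and by the projection formula for $\gamma^!$. Hence
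$i_*(a\ast b)=(i_*a)\ast b$. By linearity it suffices to prove
\begin{equation}\label{eq:point}
  e^\la\ast b=e^\la\,\Phi(b)\quad\text{in }D_\hbar .
\end{equation}

By the same compatibility we may compute $e^\la\ast b$ over the closed
subset $F_\la\subset\cT$. The class $\rho^*([F_\la]\boxtimes b)$ is the
smooth pullback of $b$ to $z^\la G_\cO\times\bN_\cO\times\cR$. Since
$\gamma$ is a section of the projection forgetting $\bN_\cO$, the class
$p^*([F_\la]\boxtimes b)$ is the smooth pullback of $b$ to
$z^\la G_\cO\times\cR$.

The slice $\{z^\la\}\times\cR$ is a section of $q$ on this space. It is
preserved by the pairs $(h,z^{-\la}hz^\la)$, $h\in\bT$, where
\begin{equation}\label{eq:twist}
  z^{-\la}(t,\tau)z^\la=(t\la(\tau),\tau)
  \qquad\text{for }(t,\tau)\in T\times\CC^\times .
\end{equation}
If we identify the quotient with the slice, then
$(q^*)^{-1}p^*([F_\la]\boxtimes b)$ is therefore just $b$, with its
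equivariance restricted along $h\mapsto z^{-\la}hz^\la$. On the slice, $m$
is the map $r\mapsto z^\la i(r)$.

So $e^\la\ast b$ is the image of $i_*b$ under the translation of $\cT$ by
$z^\la$. This translation takes $F_\mu$ to $F_{\la+\mu}$. By
\eqref{eq:twist} it acts on coefficients by
$\chi\mapsto\chi+\chi(\la)\hbar$ for $\chi\in\ft^*$, that is, by
$\sigma_\la$. It thus takes $ge^\mu$ to $\sigma_\la(g)e^{\la+\mu}$, which
proves \eqref{eq:point}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1),(2)]
By Proposition~\ref{prop:lead} and Theorem~\ref{thm:product}, $\Phi$ is an
injective multiplicative map to an associative algebra. It is
$S_\hbar^W$-linear and sends $[\cR_0]$ to $e^0=1$. Each $S_\hbar^{W_\la}$ is
free over $S_\hbar^W$, being a graded direct summand of $S_\hbar$, which is
free by Chevalley's theorem. So $\cAh$ is free by
Proposition~\ref{prop:lead}(1). The same applies to $\cA$, and (1) follows.

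Since $D$ is a commutative domain, so is $\cA$. Since $\hbar$ is central in
$D_\hbar$, it is central in $\cAh$. The map $\cAh\to\cA$ that forgets the
loop rotation induces on $\gr$ the specializations
$S_\hbar^{W_\la}\to S^{W_\la}$ at $\hbar=0$. Hence it is surjective with
kernel $\hbar\cAh$. It is multiplicative, because $\Phi$ intertwines it with
the specialization $D_\hbar\to D$. The Poisson bracket on $\cA$ is the
reduction of $\hbar^{-1}[\ ,\ ]$.
\end{proof}

From now on we regard $\cA$ and $\cAh$ as subalgebras of $D$ and $D_\hbar$.

\subsection{The Coulomb branch over $\ft^\circ/W$}

\begin{Proposition}\label{prop:generic}
We have $\cA[\Delta^{-1}]=\CC[\ft^\circ\times T^\vee]^W$.
\end{Proposition}

\begin{proof}
The left side is contained in the right side. Let $x$ be an element of the
right side, of height $n$. For $\la\in Y^+$ the coefficient $x_\la$ is
$W_\la$-invariant, so $x_\la/u_\la\in S^{W_\la}[\Delta^{-1}]$. By
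Proposition~\ref{prop:lead}, some element of $\cA[\Delta^{-1}]$ of height
$n$ has the same terms of height $n$ as $x$. Subtract it and use induction
on $n$.
\end{proof}

The commutator in $D_\hbar$ induces on $D$ the bracket
$\{e^\la,f\}=(\partial_\la f)e^\la$, $\{f,g\}=\{e^\la,e^\mu\}=0$ for
$f,g\in S$. This is the standard bracket on $T^*T^\vee=\ft\times T^\vee$.
Since $W$ acts freely on $\ft^\circ$, we obtain Theorem~\ref{thm:main}(3).
In particular the field of fractions of $\cA$ has transcendence degree
$2\ell$.

\section{The associated graded algebra and its applications}\label{sec:gr}

\subsection{Multiplication of leading terms}

Call $\la,\mu\in Y$ \emph{compatible} if $\chi(\la)\chi(\mu)\ge0$ for all
$\chi\in\Xi$. This is equivalent to $|\la+\mu|=|\la|+|\mu|$. For compatible
$\la,\mu\in Y^+$ we have
\begin{equation}\label{eq:cocycle}
  u_\la\,\sigma_\la(u_\mu)=u_{\la+\mu}.
\end{equation}
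Indeed, for a positive root $\alpha$ the two factors on the left contribute
the ranges $0\le k<\alpha(\la)$ and $\alpha(\la)\le k<\alpha(\la+\mu)$ in
\eqref{eq:u}. For a weight with $\chi(\la),\chi(\mu)\le0$ they contribute
$\chi(\la)\le k<0$ and $\chi(\la+\mu)\le k<\chi(\la)$. The other roots and
weights contribute to neither side.

\begin{Proposition}\label{prop:gr}
In $\gr\cAh$ we have
\[
  (fv_\la)(gv_\mu)=
  \begin{cases}
    f\,\sigma_\la(g)\,v_{\la+\mu}&\text{if $\la$ and $\mu$ are compatible},\\
    0&\text{otherwise}.
  \end{cases}
\]
\end{Proposition}

\begin{proof}
Multiply two lifts in $D_\hbar$. By Proposition~\ref{prop:lead} we need only
the terms $e^\nu$ with $\nu$ dominant and $|\nu|=|\la|+|\mu|$. They arise
from decompositions $\nu=\la'+\mu'$ with $\la'\in W\la$ and $\mu'\in W\mu$
compatible. As $\Xi$ contains the roots, compatible coweights with dominant
sum are both dominant. So $\la'=\la$ and $\mu'=\mu$, and \eqref{eq:cocycle}
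gives the formula.
\end{proof}

\subsection{Finite generation}\label{subsec:fg}

We use the elementary fact that an algebra with an exhaustive increasing
filtration indexed by $\ZZ_{\ge0}$ is finitely generated, or left or right
noetherian, if its associated graded algebra is; see \cite[\S1.6]{MR}.

\begin{proof}[Proof of Theorem~\ref{thm:main}(4)]
The kernels of the characters in $\Xi$ cut the dominant cone into finitely
many closed rational polyhedral cones. The coweights in one cone are
pairwise compatible, and form a finitely generated monoid by Gordan's lemma.
By Proposition~\ref{prop:gr}, the subalgebra
\[
  E=\bigoplus_{\la\in Y^+}S^Wv_\la\subset\gr\cA
\]
is therefore finitely generated. Moreover $\gr\cA$ is an $E$-submodule of
the finite $E$-module $S\otimes_{S^W}E=\bigoplus Sv_\la$. So $\gr\cA$ is
finite over $E$. Hence it is finitely generated and noetherian, and so is
$\cA$.

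Next filter $\gr\cAh$ by the degree of the coefficients as polynomials on
$\ft$, with $\hbar$ and the $v_\la$ in degree $0$. Since $\sigma_\la(g)-g$
has smaller degree than $g$, the associated graded algebra is
$(\gr\cA)[\hbar]$. Both properties now pass to $\gr\cAh$, and then to
$\cAh$.
\end{proof}

\subsection{Normality}

\begin{proof}[Proof of Theorem~\ref{thm:main}(5)]
By Proposition~\ref{prop:generic}, $\cA[\Delta^{-1}]$ is the ring of
invariants of a finite group in a normal domain, so it is normal. Thus it
suffices to show that $\cA$ is integrally closed in $\cA[\Delta^{-1}]$.

Suppose not. Among the elements of $\cA[\Delta^{-1}]\setminus\cA$ that are
integral over $\cA$, choose $x$ of least height $n$, and then with the
fewest terms of height $n$. The set
\[
  \Omega=\{\mu\in Y\mid x_\mu\ne0,\ |\mu|=n\}
\]
is $W$-stable, so its convex hull has a dominant vertex $\la$.

For $k\ge1$, the coefficient of $e^{k\la}$ in $x^k$ is $x_\la^k$. Indeed,
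let $k\la=\mu_1+\dots+\mu_k$ with all $x_{\mu_j}\ne0$. The triangle
inequality forces $\mu_j\in\Omega$, and then $\mu_j=\la$ because $\la$ is a
vertex.

Since $\cA[x]$ is a finite $\cA$-module, there is $r$ such that
$\Delta^rx^k\in\cA$ for all $k$. This element has height $kn=|k\la|$. By
Proposition~\ref{prop:lead} and \eqref{eq:cocycle},
\[
  \Delta^rx_\la^k\in S\,u_{k\la}=S\,u_\la^k .
\]
So the rational function $f=x_\la/u_\la$ satisfies $\Delta^rf^k\in S$ for
all $k$. As $S$ is factorial, $f\in S$. Both $x_\la$ and $u_\la$ are
$W_\la$-invariant, hence $f\in S^{W_\la}$.

Let $a\in\cA$ be a lift of $fv_\la$. Then $x-a$ is integral over $\cA$ and
does not belong to $\cA$. It has height at most $n$, and by
Proposition~\ref{prop:lead} its terms of height $n$ are indexed by
$\Omega\setminus W\la$. This contradicts the choice of $x$.
\end{proof}

\begin{Remark}
The classical way to pass normality from $\gr\cA$ to $\cA$
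\cite[Ch.~V, \S1]{Bo} also uses a common denominator for powers. It does not
apply as it stands, because $\gr\cA$ need not be normal, as is observed in
\cite[proof of Lemma~6.9]{BFN}. For $G=\mathrm{SL}(2)$ we have
$\gr\cA=\CC[t^2]\oplus\bigoplus_{k\ge1}\CC[t]v^k$, over which $t=(tv)/v$ is
integral. Working inside $\cA[\Delta^{-1}]$ removes this obstacle, since
leading coefficients are then automatically $W_\la$-invariant.
\end{Remark}

\subsection{The symplectic form}

By Proposition~\ref{prop:lead}, the Poisson bracket of elements of $\cA$ of
heights $n$ and $n'$ has height at most $n+n'$. So $\gr\cA$ is a Poisson
algebra, with bracket induced by the commutator in $\gr\cAh$. For compatible
$\la,\mu\in Y^+$, Proposition~\ref{prop:gr} gives
\begin{equation}\label{eq:bracket}
  \{v_\la,gv_\mu\}=(\partial_\la g)\,v_{\la+\mu}.
\end{equation}

\begin{Lemma}[{cf.\ \cite[\S2.4, Lemma~3.2]{We2}}]\label{lem:poisson}
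If a prime Poisson ideal $P\subset\cA$ contains $\Delta$, then
$\dim\cA/P\le2\ell-2$.
\end{Lemma}

\begin{proof}
The Rees algebra of $\cA/P$ is a finitely generated domain of dimension
$\dim\cA/P+1$, and $\gr\cA/\gr P$ is its quotient by a nonzero nonunit.
Hence $\dim\cA/P=\dim(\gr\cA/\gr P)$. So it suffices to bound the dimension
of $(\gr\cA)/Q$ for a prime ideal $Q\supset\gr P$.

The ideal $\gr P$ is Poisson and contains $\Delta$, which is homogeneous of
some degree $k>0$. Let $\la\in Y^+$, and apply $\{v_\la,\cdot\,\}$ to
$\Delta$ $k$ times. By \eqref{eq:bracket},
\[
  (\partial_\la^k\Delta)\,v_{k\la}=k!\,\Delta(\la)\,v_\la^k\in\gr P .
\]
Thus $\Delta$ vanishes on $\Lambda=\{\la\in Y^+\mid v_\la\notin Q\}$. For
$\la,\mu\in\Lambda$ the product $v_\la v_\mu$ is not in $Q$, so it is
nonzero and equals $v_{\la+\mu}$. Hence $\Lambda$ is a monoid. A monoid that
spans $\ft$ is Zariski dense in it, so $\Lambda$ has rank at most $\ell-1$.

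By \S\ref{subsec:fg}, $(\gr\cA)/Q$ is finite over the image of $E$. That
image is a quotient of the monoid algebra $(S^W/\Delta S^W)[\Lambda]$, so
its transcendence degree is at most $(\ell-1)+(\ell-1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(6)]
On the smooth locus, the $\ell$-th exterior power of the Poisson tensor is a
section of a line bundle. By (3), its zero set $Z$ lies in $\{\Delta=0\}$.
If $Z$ is nonempty, it has pure dimension $2\ell-1$. Local Hamiltonian flows
preserve the Poisson tensor, so Hamiltonian vector fields are tangent to $Z$
at its smooth points. The ideal of the closure of a component of $Z$ is then
a prime Poisson ideal containing $\Delta$. This contradicts
Lemma~\ref{lem:poisson}, so $Z$ is empty.
\end{proof}

\begin{thebibliography}{BFN2}

\bibitem[Ar]{Ar} A.~Arabia,
\emph{Cohomologie $T$-\'equivariante de la vari\'et\'e de drapeaux d'un
groupe de Kac-Moody}, Bull. Soc. Math. France \textbf{117} (1989), 129--165.

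\bibitem[BFM]{BFM} R.~Bezrukavnikov, M.~Finkelberg, and I.~Mirkovi\'c,
\emph{Equivariant homology and $K$-theory of affine Grassmannians and Toda
lattices}, Compos. Math. \textbf{141} (2005), 746--768.

\bibitem[Bo]{Bo} N.~Bourbaki,
\emph{Commutative algebra, Chapters 1--7}, Springer, 1989.

\bibitem[BFN]{BFN} A.~Braverman, M.~Finkelberg, and H.~Nakajima,
\emph{Towards a mathematical definition of Coulomb branches of
$3$-dimensional $\mathcal N=4$ gauge theories, II}, Adv. Theor. Math. Phys.
\textbf{22} (2018), 1071--1147, arXiv:1601.03586.

\bibitem[BFN2]{BFN2} A.~Braverman, M.~Finkelberg, and H.~Nakajima,
\emph{Ring objects in the equivariant derived Satake category arising from
Coulomb branches}, with an appendix by G.~Lonergan, Adv. Theor. Math. Phys.
\textbf{23} (2019), 253--344.

\bibitem[BDG]{BDG} M.~Bullimore, T.~Dimofte, and D.~Gaiotto,
\emph{The Coulomb branch of 3d $\mathcal N=4$ theories}, Comm. Math. Phys.
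\textbf{354} (2017), 671--751.

\bibitem[CCL]{CCL} K.~F.~Chan, K.~Chan, and C.~H.~E.~Lam,
\emph{Quantum cohomology, shift operators, and Coulomb branches},
arXiv:2505.23340.

\bibitem[CG]{CG} N.~Chriss and V.~Ginzburg,
\emph{Representation theory and complex geometry}, Birkh\"auser, 1997.

\bibitem[Cr]{Cr} D.~Crisan,
\emph{Convolution algebras associated to representations}, arXiv:2606.19783.

\bibitem[EG]{EG} D.~Edidin and W.~Graham,
\emph{Equivariant intersection theory}, Invent. Math. \textbf{131} (1998),
595--634.

\bibitem[Fu]{Fu} W.~Fulton,
\emph{Intersection theory}, second ed., Springer, 1998.

\bibitem[Kl]{Kl} D.~Klyuev,
\emph{Residue construction of quantized Coulomb branches}, arXiv:2608.01379.

\bibitem[KK]{KK} B.~Kostant and S.~Kumar,
\emph{The nil Hecke ring and cohomology of $G/P$ for a Kac-Moody group $G$},
Adv. Math. \textbf{62} (1986), 187--237.

\bibitem[Ku]{Ku} S.~Kumar,
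\emph{Kac-Moody groups, their flag varieties and representation theory},
Progr. Math., vol.~204, Birkh\"auser, 2002.

\bibitem[MR]{MR} J.~C.~McConnell and J.~C.~Robson,
\emph{Noncommutative Noetherian rings}, Grad. Stud. Math., vol.~30, Amer.
Math. Soc., 2001.

\bibitem[Na]{Na} H.~Nakajima,
\emph{Towards a mathematical definition of Coulomb branches of
$3$-dimensional $\mathcal N=4$ gauge theories, I}, Adv. Theor. Math. Phys.
\textbf{20} (2016), 595--669.

\bibitem[Te]{Te} C.~Teleman,
\emph{The r\^ole of Coulomb branches in 2D gauge theory}, J. Eur. Math. Soc.
\textbf{23} (2021), 3497--3520.

\bibitem[We1]{We1} B.~Webster,
\emph{On the geometry of Coulomb branches}, arXiv:2607.15177.

\bibitem[We2]{We2} B.~Webster,
\emph{Symplectic leaves of Coulomb branches}, arXiv:2612.35032.

\bibitem[Zh]{Zh} X.~Zhu,
\emph{An introduction to affine Grassmannians and the geometric Satake
equivalence}, Geometry of moduli spaces and representation theory, IAS/Park
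City Math. Ser., vol.~24, Amer. Math. Soc., 2017, pp.~59--154.

\end{thebibliography}

\end{document}
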